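\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\H{\mathcal H}
\def\tr{\mathrm{Tr}}
\def\id{\mathrm{Id}}
\def\rk{\mathrm{rk}}
\def\pre{\noindent{\bf Proof:}\ }
\def\fin{\hfill$\Box$\medskip}

\title{Uniform Matrix Product States:\\ period, loops, optimal bond dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.} We determine the cost of representing a translation-invariant state of $N$ spins by site-independent matrices, a question raised in \cite{PVWC}. For the W state the optimal bond dimension is $(1+o(1))\sqrt N$, and we find its exact value for infinitely many $N$. The previous bounds were of order $N^{1/3}$ and $N/2$. For every translation-invariant state of bounded Schmidt rank, the optimal bond dimension is either bounded or of order $\sqrt N$.
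\medskip

\noindent{\bf AMSSC:} 81P40, 15A69, 15A30, 15B48.

\section{Introduction}

A matrix product state is a vector of $N$ quantum spins whose coefficients are traces of products of matrices, one factor for each site. The size of these matrices is called the bond dimension. When the spins lie on a ring and the state is translation-invariant, one would like to use the same matrices at every site. Such a \emph{uniform} representation is governed by a single completely positive map, and much of the theory of matrix product states rests on this fact (see \cite{FNW}, \cite{CPSV}).

P\'erez-Garc\'ia, Verstraete, Wolf and Cirac showed in \cite{PVWC} that a uniform representation always exists. Their construction, however, turns a site-dependent representation of size $r$ into a uniform one of size $Nr$. Some growth with $N$ cannot be avoided, and the standard witness is the W state
\[W_N=|10\ldots0\rangle+|01\ldots0\rangle+\ldots+|00\ldots1\rangle,\]
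for which $r=2$. Write $d(\psi)$ for the smallest bond dimension of a uniform representation of $\psi$. The problem of finding $d(W_N)$ goes back to \cite{PVWC}, and is restated in \cite[Appendix A]{CPSV} and in \cite{KSB}.

The known estimates are far apart. In \cite{PVWC}, a lower bound of order $N^{1/3}$ is derived from a conjectured quadratic version of Wielandt's inequality. The work of Micha\l ek and Shitov (\cite{MS}) gave $N^{1/(3+\delta)}$ unconditionally, for every $\delta>0$, and the conjecture itself is the subject of Shitov's preprint \cite{Sh}. The bound $N^{1/(3+\delta)}$ was extended to Dicke states and related families in \cite{FATSPC}, and is the one quoted in \cite{FAPC}. In the other direction, Klimov, Sengupta and Biamonte (\cite{KSB}) proved $d(W_N)\le\lfloor N/2\rfloor+1$ and conjectured that this is optimal.

We show that neither exponent is the right one:
\begin{equation}\label{eq_introW}
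\sqrt N\ \le\ d(W_N)\ \le\ \sqrt N+O\big(N^{1/4}\log^2N\big).
\end{equation}
Moreover $d(W_N)=\lceil\sqrt N\,\rceil$ for infinitely many $N$, and the conjecture of \cite{KSB} already fails at $N=7$. We also show that the W state is essentially the worst case, and that no intermediate growth occurs. If $\psi$ is translation-invariant with Schmidt rank $r$, then
\begin{equation}\label{eq_introgen}
\mbox{either}\quad d(\psi)\le r\qquad\mbox{or}\qquad \tfrac12\sqrt{N/r}\ <\ d(\psi)\ \le\ 4r^3\,d(W_N).
\end{equation}

We take the language of enclosures and periods from the study of open quantum random walks by Carbone and Pautrat (\cite{CP}). There, the irreducible components of a completely positive map are the subspaces swept out along paths, and its period is read from the lengths of loops. Both of our bounds can be described in similar terms. For the lower bound, a loop of length one forces the paths to sweep out everything they can within $D^2$ steps, where $D$ is the bond dimension. For the upper bound, two loops of coprime lengths close to $D$ are enough to single out one site on a ring of length close to $D^2$. We rely on the following earlier material:
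\begin{itemize}
\item the Perron--Frobenius theorem of Evans and H\o egh-Krohn (\cite{EHK}), and the decomposition into minimal enclosures and cyclic subspaces (\cite{FP}, \cite{CP}), which for matrix product states is the canonical or irreducible form of \cite{FNW}, \cite{PVWC}, \cite{DCSP};
\item an argument of growing dimensions used for quantum Wielandt inequalities in \cite{SPWC} and \cite{MS}, and Wielandt's extremal graph (\cite{Wie});
\item the use of normal words in algebras of slow growth, as in Bergman's gap theorem (see \cite[Chapter 2]{KL}).
\end{itemize}
No quantum Wielandt inequality is assumed. Apart from standard linear algebra, our proofs use only the Perron--Frobenius theorem and, for the error term in \eqref{eq_introW}, an estimate of Iwaniec (\cite{Iw}).

The article is organized as follows. Section \ref{sec_mps} fixes the notation. Section \ref{sec_period} describes the enclosures and periods of a representation of minimal size, and proves the saturation lemma behind all our lower bounds. Section \ref{sec_sym} applies it to permutation-symmetric states. Section \ref{sec_loops} constructs small representations from graphs, and proves \eqref{eq_introW} as Theorem \ref{theo_W}. Section \ref{sec_general} treats general states, and proves \eqref{eq_introgen} as Theorem \ref{theo_general}. Section \ref{sec_examples} contains examples and applications.

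\section{Uniform matrix product states}\label{sec_mps}

Fix $N\ge2$ and a finite alphabet $\Sigma$, which labels a basis of the space of one spin. Let $F=\bigoplus_{n\ge0}F_n$ be the free complex algebra on $\Sigma$, where $F_n$ is spanned by the words of length $n$. We identify a vector $\sum_w\psi(w)|w\rangle$ of $N$ spins with the linear form $\psi$ on $F_N$. A \emph{state} is a non-zero form; normalization plays no role. A state is \emph{translation-invariant} if $\psi(fg)=\psi(gf)$ for all $k$, $f\in F_k$ and $g\in F_{N-k}$. It is \emph{symmetric} if $\psi(w)$ does not depend on the order of the letters of $w$.

A \emph{tensor} is a family $A=(A_i)_{i\in\Sigma}$ of operators on a space $\H$ of finite dimension $D$. For a word $w=i_1\ldots i_n$ we write $A_w=A_{i_1}\cdots A_{i_n}$, and we extend this linearly to a morphism $f\mapsto A(f)$. We put $L_n=A(F_n)$. A product of subspaces always means the linear span of the products.

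\begin{defi}
A tensor $A$ represents $\psi$ if $\psi(w)=\tr\,A_w$ for every word $w$ of length $N$. We denote by $d(\psi)$ the smallest dimension of a tensor representing~$\psi$.
\end{defi}

The tensor is allowed to depend on $N$. Every translation-invariant state has a representation, by \cite[Theorem 3]{PVWC} or by section \ref{sec_general} below.

For a translation-invariant state $\psi$ and $k\le N$, let
\[I_k=\{f\in F_k\,|\,\psi(fg)=0\mbox{ for all }g\in F_{N-k}\},\]
and let $I_k=F_k$ for $k>N$. By translation invariance $I=\bigoplus_kI_k$ is a two-sided ideal, so that $R=F/I$ is a graded algebra, with components $R_k=F_k/I_k$. The dimension of $R_k$ is the Schmidt rank of $\psi$ between $k$ consecutive sites and the others. We call
\[r(\psi)=\max_k\,\dim R_k\]
the \emph{Schmidt rank} of $\psi$.

\begin{remark}\label{rem_rank}
The number $r(\psi)$ is the smallest bond dimension of a site-dependent representation with open boundary conditions (see \cite{PVWC}). If $A$ represents $\psi$, then any $f\in F_k$ with $A(f)=0$ lies in $I_k$. Hence $r(\psi)\le d(\psi)^2$.
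\end{remark}

Given a scalar product on $\H$, a tensor defines the completely positive map $\Phi(\rho)=\sum_iA_i\rho A_i^*$, with adjoint $\Phi^*(Y)=\sum_iA_i^*YA_i$. As in \cite{CP}, an \emph{enclosure} is a subspace stable under every $A_i$. The tensor, or equivalently $\Phi$, is \emph{irreducible} if its only enclosures are $\{0\}$ and $\H$. We recall the Perron--Frobenius theorem of \cite{EHK}.

\begin{prop}\label{prop_PF}
If $A$ is a non-zero irreducible tensor, then the spectral radius $s$ of $\Phi$ is positive, and each of $\Phi$ and $\Phi^*$ has a positive definite eigenvector for the eigenvalue $s$.
\end{prop}

\section{Enclosures and period of a minimal representation}\label{sec_period}

We first describe the spaces $L_n$ for large $n$. The next proposition is a version of the irreducible form of \cite{DCSP}, in which the minimality of the dimension removes repeated blocks. We prove it in the form that we need.

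\begin{prop}\label{prop_structure}
A translation-invariant state $\psi$ has a representation $A$ of dimension $D=d(\psi)$, with decompositions into non-zero subspaces
\[\H=\bigoplus_j\H_j,\qquad \H_j=\bigoplus_{a\in\zz/p_j\zz}\H_{j,a},\]
such that:
\begin{enumerate}
\item every $\H_j$ is a minimal enclosure, and if $\psi_j(w)$ denotes the trace of $A_w$ on $\H_j$ for $|w|=N$, then no non-empty subfamily of the $\psi_j$ sums to zero;
\item every $p_j$ divides $N$, and $A_i\H_{j,a}\subset\H_{j,a+1}$;
\item for all large enough $n$, the space $L_n$ is equal to
\[S_n=\{X\,|\,X\H_{j,a}\subset\H_{j,a+n}\mbox{ for all }j,a\}.\]
\end{enumerate}
\end{prop}

We write $\alpha=(j,a)$ and $\alpha+n=(j,a+n)$. The spaces $S_n$ are defined for all $n\in\zz$. They satisfy $S_{n+N}=S_n$, and $(X,Y)\mapsto\tr(XY)$ is a non-degenerate pairing of $S_n$ with $S_{-n}$.
\medskip

\pre
Put a representation of dimension $D$ in block-triangular form with irreducible diagonal blocks $A^j$, and erase the other blocks. This does not change the traces. Blocks whose contributions sum to zero could be removed, so minimality gives point 1. In particular $\psi_j\ne0$ and $A^j\neq0$.

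Suppose that $A^k$ is similar to $\lambda A^j$, so that $\psi_k=\lambda^N\psi_j$. If $k\ne j$, the two blocks could be replaced by the single block $(1+\lambda^N)^{1/N}A^j$, which contradicts minimality. If $k=j$, then $\lambda^N=1$. The numbers $\lambda$ such that $A^j$ is similar to $\lambda A^j$ therefore form a cyclic group, of order $p_j$ dividing $N$. Let $\omega_j$ be a generator, and let $Z_j$ be an invertible operator on $\H_j$ with
\[Z_jA^j_i=\omega_jA^j_iZ_j\quad\mbox{for all }i.\]
By Schur's lemma we can assume $Z_j^{p_j}=\id$. The spaces $\H_{j,a}=\mathrm{Ker}(Z_j-\omega_j^a)$ then satisfy point 2. None of them is zero, because the operators $A_i^j$ have no common kernel.

We turn to point 3. The inclusion $L_n\subset S_n$ is clear, and equality is not affected if we multiply each block by a positive constant. By Proposition \ref{prop_PF} we may therefore assume that the $\H_j$ are orthogonal, that $\sum_iA_i^*A_i=\id$, and that $\Phi(\sigma)=\sigma$ for some positive definite $\sigma$.

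If $\Phi^*(Y)=\lambda Y$ with $|\lambda|=1$, then
\[\sum_i(YA_i-\lambda A_iY)^*(YA_i-\lambda A_iY)=\Phi^*(Y^*Y)-Y^*Y.\]
The right-hand side has zero trace against $\sigma$, so $YA_i=\lambda A_iY$ for all $i$. By Schur's lemma and the previous discussion, $Y$ is block-diagonal, its block on $\H_j$ is a multiple of a power of $Z_j$, and $\lambda^N=1$ if $Y\neq0$. Extend $Z_j$ by zero to $\H$. Then $\Phi^*(Z_j)=\omega_jZ_j$, so the above applies to $Y=Z_j^*$ and shows that $Z_j$ is normal. The projections $P_\alpha$ onto the spaces $\H_\alpha$ are thus orthogonal.

Since the powers of $\Phi^*$ are bounded, it follows that $\Phi^{*Nk}$ converges, as $k\to\infty$, to a map $\Pi$ with range in the span of the $P_\alpha$. For $|w|=N$ the operator $A_w$ commutes with every $P_\alpha$, so $\Pi(P_\alpha YP_\beta)=P_\alpha\Pi(Y)P_\beta$. In addition $\tr(\sigma\,\Pi(Y))=\tr(\sigma Y)$. Therefore
\[\Pi(Y)=\sum_\alpha\frac{\tr(\sigma P_\alpha YP_\alpha)}{\tr(\sigma P_\alpha)}\,P_\alpha.\]
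Take an orthonormal basis $(e_s)$ adapted to the $\H_\alpha$. For $X$ in $S_0$,
\[\sum_{|w|=Nk}|\tr(XA_w)|^2=\sum_{s,t}\big\langle e_s,\Phi^{*Nk}\big(X^*|e_s\rangle\langle e_t|X\big)e_t\big\rangle
\ \underset{k\to\infty}{\longrightarrow}\ \sum_\alpha\frac{\tr(\sigma X^*P_\alpha X)}{\tr(\sigma P_\alpha)}.\]
The limit is a positive definite quadratic form on $S_0$. Hence $L_{Nk}=S_0$ for some $k$, and $L_{2Nk+c}=S_0L_cS_0$ for every $c\ge0$. As $\sum_{|w|=c}A_w^*A_w=\id$, the space $L_c$ does not annihilate any $\H_\alpha$. This gives $S_0L_cS_0=S_c$.
\fin

We call such an $A$ a \emph{minimal representation}, and we keep the notation of Proposition \ref{prop_structure}. Point 3 says nothing about how large $n$ must be. We need a quantitative statement only on the part of $\H$ where a given loop does not die out.

For $v$ in $F_p$ with $p\ge1$, let $E_v$ be the projection onto $\mathrm{Ran}\,A(v)^D$ along $\mathrm{Ker}\,A(v)^D$. Since $A(v)$ maps each $\H_\alpha$ into $\H_{\alpha+p}$, these two spaces are the sums of their intersections with the $\H_\alpha$. Thus $E_v\in S_0$. The following lemma adapts an argument of \cite{SPWC} and \cite{MS} to tensors that may be reducible and periodic.

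\begin{lemma}\label{lem_saturation}
For $v$ in $F_p$ and $n\ge p(D^2-1)$, one has $E_vS_n\subset L_n$.
\end{lemma}

\pre
Write $x=A(v)$ and $E=E_v$, and let $\ell$ be the rank of $E$. We may assume $\ell\ge1$. Let $x^-$ be the inverse of $x$ on $E\H$, extended by zero on $\mathrm{Ker}\,E$. Then $x^-\in S_{-p}$, so that $xES_m=ES_{m+p}$ for all $m$. Write $n=c+pM$ with $0\le c<p$ and $M\ge D^2-1$, and define
\[U_k=(x^-)^kE\,L_{c+pk}\subset ES_c,\qquad k\ge0.\]
Because $x\in L_p$, we have $U_k\subset U_{k+1}$. We also have $U_{k+1}=x^-U_kL_p$, so the sequence is constant as soon as two consecutive terms agree. By Proposition \ref{prop_structure} its final value is $ES_c$. This space is non-zero, so $U_0\ne\{0\}$, and its dimension is at most $\ell D$. Hence $U_k=ES_c$ for $k=\ell D-1$.

For this $k$ one has $M-k\ge D(D-\ell)\ge D-\ell$. As $x$ is nilpotent on the space $\mathrm{Ker}\,E$, of dimension $D-\ell$, this gives $x^{M-k}=x^{M-k}E$. Therefore
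\[L_n\supset x^{M-k}L_{c+pk}=x^MU_k=x^MES_c=ES_n.\]
\fin

The lemma turns a relation satisfied by the state into a relation satisfied by the matrices.

\begin{coro}\label{coro_relation}
Let $f\in I_m$ and $v\in F_p$, with $N-m\ge p(D^2-1)$. Then $A(f)E_v=0$.
\end{coro}

\pre
By definition of $I_m$, one has $\tr(A(f)Y)=0$ for every $Y$ in $L_{N-m}$. By Lemma \ref{lem_saturation}, this holds for $Y=E_vX$ with any $X$ in $S_{N-m}=S_{-m}$. Since $A(f)E_v\in S_m$, it must be zero.
\fin

\section{Symmetric states}\label{sec_sym}

The \emph{symmetric rank} $\rk(\psi)$ of a symmetric state is the smallest number of terms in a decomposition $\psi=\sum_j\varphi_j^{\otimes N}$. Such a decomposition is the same thing as a representation by diagonal matrices (see \cite{PVWC}, \cite{SEDSLS}), so $d(\psi)\le\rk(\psi)$. We now show that non-commuting matrices bring no advantage below dimension $\sqrt N$.

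\begin{theo}\label{theo_sym}
Let $\psi$ be a symmetric state. If $d(\psi)<\sqrt N$, then $d(\psi)=\rk(\psi)$. In particular
\[\min\big(\rk(\psi),\sqrt N\,\big)\le d(\psi)\le\rk(\psi).\]
\end{theo}

\pre
Let $A$ be a minimal representation. By assumption $N-2\ge D^2-1$. By symmetry, $zz'-z'z$ lies in $I_2$ for all $z,z'$ in $F_1$. Corollary \ref{coro_relation} with $p=1$ gives
\begin{equation}\label{eq_comm}
\big(A(z)A(z')-A(z')A(z)\big)E_y=0\quad\mbox{for all }y,z,z'\in F_1.
\end{equation}

Suppose that $x=A(y)$ is not nilpotent on $\H_j$, so that $\mathcal V=E_y\H_j=x^D\H_j$ is non-zero. Note that $x\mathcal V=\mathcal V$. Applying \eqref{eq_comm} repeatedly with $z'=y$, we get
\[A(z)\,x^D\xi=x^DA(z)\,\xi\in\mathcal V\quad\mbox{for all }\xi\in\mathcal V.\]
Thus $\mathcal V$ is an enclosure, and $\mathcal V=\H_j$ by minimality. Now \eqref{eq_comm} says that the $A_i$ commute on $\H_j$. Being irreducible, this block has dimension one.

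Consequently every $A(y)$ with $y\in F_1$ is nilpotent on every block of dimension at least two. If $\varphi_j(y)$ is the scalar by which $A(y)$ acts on a block $\H_j$ of dimension one, then
\[\psi(y^N)=\tr\,A(y)^N=\sum_{j:\,\dim\H_j=1}\varphi_j(y)^N.\]
A symmetric form is determined by its values on the powers $y^N$. Hence $\psi=\sum_j\varphi_j^{\otimes N}$, with at most $D$ terms.
\fin

For $\Sigma=\{0,1\}$, the \emph{Dicke state} $\Delta_{N,k}$ takes the value $1$ on the words containing exactly $k$ letters $1$, and the value $0$ on the others. In particular $\Delta_{N,1}=W_N$.

\begin{coro}\label{coro_dicke}
For $1\le k\le N/2$ one has $d(\Delta_{N,k})\ge\sqrt N$.
\end{coro}

\pre
Since $N-k+1\ge\sqrt N$, it is enough to recall the classical inequality $\rk(\Delta_{N,k})\ge N-k+1$. Suppose that $\Delta_{N,k}=\sum_j(s_j|0\rangle+t_j|1\rangle)^{\otimes N}$ with at most $N-k$ terms. Then, for any homogeneous polynomial $q(s,t)$ of degree $N$, the sum $\sum_jq(s_j,t_j)$ is the coefficient of $s^{N-k}t^k$ in $q$. Take
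\[q(s,t)=t^k\,s^e\prod_{j:\,t_j\ne0}(t_js-s_jt),\]
with $e\ge0$ chosen to make the degree $N$. This polynomial vanishes at every $(s_j,t_j)$, but the coefficient in question is the product of the non-zero $t_j$. This is a contradiction.
\fin

\section{Loops and the W state}\label{sec_loops}

We now construct representations. Consider a finite directed graph whose edges are labeled by $0$ or $1$, and let $C_i$ be the adjacency matrix of the edges with label $i$. Then $\tr\,C_w$ is the number of closed paths with label $w$. To represent $W_N$, we need a graph in which every closed path of length $N$ crosses exactly one edge with label $1$. Closed paths of other lengths are unconstrained.

\begin{prop}\label{prop_clock}
Suppose that $N=b+ma$, where $a\ge2$ and $b\ge1$ are coprime integers and $m$ is an integer with $0\le m<b$. Then $d(W_N)\le\max(a,b)$.
\end{prop}

\pre
Take the vertices $1,\ldots,D$ with $D=\max(a,b)$. The edges with label $0$ are $k\to k+1$ for $1\le k<D$, and $a\to1$. The only edge with label $1$ is $b\to1$.

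Every closed path visits the vertex $1$. Up to rotation it is therefore a succession of loops at $1$, say $k$ loops of length $b$ and $m'$ loops of length $a$, and its label contains $k$ letters $1$. If its length is $N$, then
\[(k-1)\,b=(m-m')\,a.\]
By coprimality, $k=1+ha$ and $m'=m-hb$ for some integer $h$. Since $k\ge0$ and $a\ge2$, we have $h\ge0$. Since $m'\ge0$ and $m<b$, we have $h\le0$. Thus $k=1$, and $\tr\,C_w=0$ for every word $w$ of length $N$ that does not contain exactly one letter $1$.

Exactly one closed path has label $0^{N-1}1$: it starts at $1$, and follows the loop of length $a$ exactly $m$ times, then the loop of length $b$. By cyclicity of the trace, $C$ represents $W_N$.
\fin

\begin{remark}
For $|a-b|=1$ the underlying graph is Wielandt's extremal example (\cite{Wie}). The tensor of \cite{KSB} also has a matrix unit as $C_1$, but it excludes a second letter $1$ by making every loop through that edge longer than $N/2$. Here such loops may be as short as $\sqrt N$, and the exclusion comes from the period $a$ of the rest of the graph.
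\end{remark}

It remains to choose $a$ and $b$ close to $\sqrt N$. Let $J(N)$ be the smallest integer such that any $J(N)$ consecutive integers include one that is coprime to $N$. Iwaniec (\cite{Iw}) proved that $J(N)=O(\log^2N)$.

\begin{theo}\label{theo_W}
One has $d(W_N)\ge\sqrt N$ for every $N\ge2$, and
\[d(W_N)=\sqrt N+O\big(N^{1/4}\log^2N\big)\quad\mbox{as }N\to\infty.\]
If $n\ge2$ and $N$ is one of $n^2+1$, $n^2+n-1$, $n^2+n+1$, then $d(W_N)=n+1$.
\end{theo}

\pre
The lower bound is Corollary \ref{coro_dicke} with $k=1$. For the upper bound, put
\[h=\lceil2\sqrt N\,\rceil,\qquad T=\frac{h^2}4-N+\frac h2,\]
so that $\sqrt N\le T\le2\sqrt N+1$. Write $J=J(N)$. Choose an integer $a$ coprime to $N$ such that $t=a-h/2$ lies in $[\sqrt T,\sqrt T+J)$, and define
\[m=h-a=\frac h2-t,\qquad b=N-ma=\frac h2+t^2-T.\]
Then $m<h/2\le b$ and $\gcd(a,b)=\gcd(a,N)=1$. For large $N$ we also have $a\ge2$ and $m\ge0$. Proposition \ref{prop_clock} gives
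\[d(W_N)\le\max(a,b)\le\frac h2+2J\sqrt T+J^2=\sqrt N+O\big(N^{1/4}\log^2N\big).\]

For the last statement, apply Proposition \ref{prop_clock} with $(a,b,m)$ equal to $(n,n+1,n-1)$, $(n+1,n,n-1)$ and $(n,n+1,n)$ respectively. This gives $d(W_N)\le n+1$, and in each case $\sqrt N>n$.
\fin

The same graphs serve for other states. A \emph{representation with boundary} of $\psi$ is a tensor $B$ together with an operator $X$ such that $\psi(w)=\tr(XB_w)$ for $|w|=N$. These are the states studied in \cite{FAPC}. We can remove the boundary by attaching operators on an internal space to the edges of the graph, as one does for an open quantum random walk. The edge with label $1$ carries $X$.

\begin{prop}\label{prop_transfer}
If a translation-invariant state $\psi$ has a representation with boundary of dimension $D'$, then $d(\psi)\le D'\,d(W_N)$.
\end{prop}

\pre
Let $C$ represent $W_N$, and define
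\[A_i=C_0\otimes B_i+\frac1N\,C_1\otimes XB_i.\]
Expand $\tr\,A_w$ for $w=i_1\ldots i_N$. Only the terms with exactly one factor $C_1$ remain, so that
\[\tr\,A_w=\frac1N\sum_{k=1}^N\tr\big(XB_{i_k}\cdots B_{i_N}B_{i_1}\cdots B_{i_{k-1}}\big).\]
Each trace on the right equals $\psi(w)$ by translation invariance.
\fin

\section{States of bounded Schmidt rank}\label{sec_general}

In this section $\psi$ is any translation-invariant state, and $r=r(\psi)$. Our starting point is that, modulo the ideal $I$, long words are combinations of words that repeat a short loop many times.

Order the words of each length lexicographically. A word is \emph{normal} if it is not congruent modulo $I$ to a linear combination of smaller words of the same length. The normal words of length $n$ form a basis of $R_n$, so there are at most $r$ of them. Because $I$ is a two-sided ideal, every factor (block of consecutive letters) of a normal word is normal. The next lemma is the usual pigeonhole argument for words with few factors.

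\begin{lemma}\label{lem_normal}
Let $m\ge1$. Every normal word of length at least $r(m+1)$ can be written $u\,v^m\,u'$, with words $u,v,u'$ such that $1\le|v|\le r$.
\end{lemma}

\pre
The factors of length $rm$ that start at positions $1,\ldots,r+1$ are normal, so two of them coincide, say at positions $s<t$. The factor of length $rm+t-s$ that starts at $s$ then has period $t-s\le r$. It begins with $v^m$, where $|v|=t-s$.
\fin

We next show that multiplication by a short loop eventually becomes surjective, after a bounded number of turns.

\begin{lemma}\label{lem_periodic}
Let $v$ be a word of length $p\ge1$, and let $G_k=v^rR_k\subset R_{k+rp}$. Then $G_{k+p}=vG_k$ for all $k\ge rp$.
\end{lemma}

\pre
The spaces $v^jR_{(r+1-j)p}$, for $j=0,\ldots,r+1$, form a decreasing chain in $R_{(r+1)p}$, which has dimension at most $r$. For some $j\le r$ we therefore have
\[v^jR_{(r+1-j)p}=v^{j+1}R_{(r-j)p}.\]
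Multiplying by $v^{r-j}$ on the left and by $R_{k-(r-j)p}$ on the right gives $v^rR_{k+p}=v^{r+1}R_k$.
\fin

Together, these lemmas show that the site dependence of the matrices can always be confined to a boundary, at a cost that does not depend on $N$.

\begin{prop}\label{prop_boundary}
Every translation-invariant state of Schmidt rank $r$ has a representation with boundary of dimension at most $4r^3$.
\end{prop}

\pre
It is enough to construct a space $M$ of dimension at most $4r^3$, a linear right action $\xi\mapsto\xi\cdot i$ of each letter, a vector $\xi_0$ and a linear form $\lambda$, such that $\psi(g)=\lambda(\xi_0\cdot g)$ for all words $g$ of length $N$. Indeed, in terms of row vectors this reads $\psi(g)=\tr(XB_g)$ with $X$ of rank one.

Let $K=r(2r+1)$. If $N<K$, take $M=R$ with right multiplication, $\xi_0=1$, and $\lambda$ induced by $\psi$. The dimension is at most $Kr\le3r^3$. From now on we assume $N\ge K$.

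Let $w$ be a normal word of length $K$. By Lemma \ref{lem_normal} with $m=2r$, we can write $w=u\,v^r\,u'$, where $p=|v|\le r$ and $k=|u'|\ge rp$. With the notation of Lemma \ref{lem_periodic}, choose a linear map $\tau:G_{k+p}\to G_k$ such that $v\,\tau(\eta)=\eta$ for all $\eta$. Define
\[M_w=G_k\oplus G_{k+1}\oplus\ldots\oplus G_{k+p-1},\]
a space of dimension at most $r^2$. For $\xi$ in $G_{k+c}$ and a letter $i$, set
\[\xi\cdot i=\xi i\quad\mbox{if }c<p-1,\qquad \xi\cdot i=\tau(\xi i)\quad\mbox{if }c=p-1.\]
For $n=K+jp+c$ with $j\ge0$ and $0\le c<p$, define $\theta_n:M_w\to R_n$ by $\theta_n(\xi)=u\,v^j\,\xi$ on $G_{k+c}$, and by zero on the other summands. The choice of $\tau$ gives
\begin{equation}\label{eq_intertwine}
\theta_{n+1}(\xi\cdot i)=\theta_n(\xi)\,i\quad\mbox{for all }n\ge K\mbox{ and }\xi\in M_w.
\end{equation}
The vector $\xi_w=v^ru'$ of $G_k$ satisfies $\theta_K(\xi_w)=w$.

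Now let
\[M=R_0\oplus\ldots\oplus R_{K-1}\oplus\bigoplus_wM_w,\]
where $w$ runs over the normal words of length $K$. Its dimension is at most $Kr+r^3\le4r^3$. On $R_n$ with $n<K-1$, letters act by right multiplication. For $\xi$ in $R_{K-1}$, we expand $\xi i=\sum_wc_w\,w$ in $R_K$ and set $\xi\cdot i=\sum_wc_w\,\xi_w$. Extend $\theta_n$ to $M$ additively over the $M_w$, and by zero on the other summands.

With $\xi_0=1\in R_0$, the element $\theta_n(\xi_0\cdot g)$ is the class of $g$ in $R_n$, for every word $g$ of length $n\ge K$. This holds for $n=K$ by construction, and for larger $n$ by \eqref{eq_intertwine}. We conclude by taking $\lambda=\psi\circ\theta_N$.
\fin

For the lower bound, the short loops of Lemma \ref{lem_normal} replace the loops of length one used in Theorem \ref{theo_sym}.

\begin{prop}\label{prop_gap}
If $N\ge4r\,d(\psi)^2$, then $d(\psi)\le r$.
\end{prop}

\pre
Let $A$ be a minimal representation, and let $m=2rD^2$, so that $N-m\ge m$. Call a block $\H_j$ \emph{active} if some word $v$ with $1\le|v|\le r$ is not nilpotent on it. Let $Q\in S_0$ be the projection onto the sum of the active blocks. We first show that
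\begin{equation}\label{eq_active}
QS_n\subset L_n\quad\mbox{for all }n\ge m.
\end{equation}

Let $\H_j$ be active, with associated word $v$. The spaces $\sum_{c\le k}L_cE_v\H_j$ are non-zero, and increase strictly with $k$ until they form an enclosure. They are therefore equal to $\H_j$ for $k=D-1$. For every $\alpha=(j,a)$ this gives
\[\H_\alpha=\sum_{c<D}L_c\,E_v\,\H_{\alpha-c}.\]
For $c<D$ we have $n-c\ge r(D^2-1)$. By Lemma \ref{lem_saturation}, the space $L_{n-c}$ contains every operator from $\H_{\alpha-n}$ to $E_v\H_{\alpha-c}$, extended by zero on the other summands. Multiplying on the left by $L_c$ and summing over $c$, we see that $L_n$ contains every operator from $\H_{\alpha-n}$ to $\H_\alpha$. This proves \eqref{eq_active}.

Applying \eqref{eq_active} with $n=N-m$, and arguing as in Corollary \ref{coro_relation}, we obtain
\begin{equation}\label{eq_kills}
A(f)\,Q=0\quad\mbox{for all }f\in I_m.
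\end{equation}

Consider the contribution of the other blocks, $\psi'(g)=\tr\big(A(g)(\id-Q)\big)$ for $g\in F_N$. By \eqref{eq_kills} it vanishes on $I_mF_{N-m}$. Since $m\ge r(D+1)$, Lemma \ref{lem_normal} shows that every normal word $w$ of length $m$ has a factor $v^D$ with $1\le|v|\le r$. Hence $A_w(\id-Q)=0$, and $\psi'$ vanishes on $wF_{N-m}$. As $I_m$ and these words span $F_m$, we get $\psi'=0$. Point 1 of Proposition \ref{prop_structure} then gives $Q=\id$.

Now \eqref{eq_kills} shows that $L_m$ is a quotient of $R_m$, and \eqref{eq_active} shows that $L_m=S_m$. Therefore
\[r\ge\dim S_m=\sum_\alpha\dim\H_\alpha\,\dim\H_{\alpha+m}\ge\sum_\alpha\dim\H_\alpha=D.\]
\fin

We can now state our result for general states.

\begin{theo}\label{theo_general}
There is an absolute constant $C$ such that every translation-invariant state $\psi$ of $N$ spins, with Schmidt rank $r$, satisfies
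\[d(\psi)\le4r^3\,d(W_N)\le C\,r^3\sqrt N.\]
Moreover, either $d(\psi)\le r$ or $d(\psi)>\frac12\sqrt{N/r}$.
\end{theo}

\pre
The upper bound follows from Propositions \ref{prop_boundary} and \ref{prop_transfer} and Theorem \ref{theo_W}. The alternative is Proposition \ref{prop_gap}.
\fin

\begin{remark}
Since $r(W_N)=2$, for each fixed $r\ge2$ the largest value of $d(\psi)$ over states of Schmidt rank at most $r$ is of exact order $\sqrt N$. We do not claim that the powers of $r$ in Theorem \ref{theo_general} are optimal, and for $r$ larger than about $N^{1/4}$ the bound $Nr$ of \cite{PVWC} is the better one. The exact value of $d(W_N)$ for every $N$ also remains open.
\end{remark}

\section{Examples and applications}\label{sec_examples}

\begin{example}
For $N=7$, Proposition \ref{prop_clock} with $(a,b,m)=(2,3,2)$ gives
\[C_0=\begin{pmatrix}0&1&0\\1&0&1\\0&0&0\end{pmatrix},\qquad C_1=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}.\]
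The loops have lengths $2$ and $3$, and $7=3+2+2$ is the only way to obtain $7$ from them. Thus $d(W_7)=3$, whereas the value conjectured in \cite{KSB} is $4$. In the same way $d(W_{10101})=101$, instead of $5051$.
\end{example}

\begin{example}
The Dicke state $\Delta_{N,k}$ has a representation with boundary on $\cc^{k+1}$: take $B_0=\id$, let $B_1$ be a nilpotent Jordan block, and let $X$ select the corner entry in which $B_1^k$ is non-zero. For $1\le k\le N/2$, Corollary \ref{coro_dicke} and Proposition \ref{prop_transfer} give
\[\sqrt N\le d(\Delta_{N,k})\le(k+1)\,d(W_N).\]
For fixed $k$ this determines the order of growth, for which \cite{FATSPC} gave the lower bound $N^{1/(3+\delta)}$.
\end{example}

\begin{example}
Let $h$ be a one-site observable that is not a multiple of the identity, and let $H=\sum_{k=1}^Nh_k$ on a ring. In a basis of one-site operators that starts with $\id$ and $h$, the operator $H$ has the same coefficients as $W_N$. The smallest bond dimension of $H$ as a uniform matrix product operator, closed by a trace, is therefore $d(W_N)=(1+o(1))\sqrt N$.
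\end{example}

\begin{example}
The set of vectors with a uniform representation of dimension $D$ is not closed in general, a fact exploited in \cite{CLVW}. Our results measure how far its closure can lie from it. By Remark \ref{rem_rank} and the lower semicontinuity of rank, any state $\psi$ in the closure has $r(\psi)\le D^2$. Theorem \ref{theo_general} then gives
\[d(\psi)\le4D^6\,d(W_N)=O\big(D^6\sqrt N\,\big).\]
The dependence on $N$ is optimal already for $D=2$, because
\[W_N=\lim_{\varepsilon\to0}\frac1\varepsilon\Big((|0\rangle+\varepsilon|1\rangle)^{\otimes N}-|0\rangle^{\otimes N}\Big).\]
\end{example}

\end{document}
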